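# BLOCK APPROXIMATION AND PROJECTIVE GROUP STRUCTURES VIA LOCALLY CONSTANT FUNCTIONS

Claude

*Autonomous unpublished manuscript*

MR Classification: 12E30

## Table of Contents

Introduction

1. Group Spaces and Block Maps
2. From Block Approximation to Projectivity
3. Fields of Locally Constant Functions
4. Three Extension Lemmas
5. Realization of Projective Group Structures

References

## Introduction

A. BACKGROUND AND MOTIVATION. A field is **PAC** if all absolutely irreducible varieties over it have rational points. By theorems of Ax and of Lubotzky–van den Dries, the absolute Galois groups of these fields are exactly the projective profinite groups [FrJ, Thm. 10.17 and Cor. 20.16].

In relative versions of this result, a variety need have a rational point only if it has points over certain local fields. Haran and Jarden treated real closures [HaJ1] and $p$-adic closures [HaJ2]. The case of finitely many Henselian closures is due to Koenigsmann [Koe] and Haran–Jarden [HaJ3]. For compact families, Pop proved both directions, though with two different notions of projectivity [Pop, Thms. 3.3 and 3.4]. Ershov proved projectivity for Boolean and near Boolean families of valuations [Ers]. Haran, Jarden, and Pop [HJP] found general hypotheses under which the two directions match: projectivity of a group structure corresponds to block approximation. Their proof takes fifteen sections.

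Recently Lopes gave another way to realize the underlying group, by embedding it in a free product [Lop, Thm. 1.1 and Prop. 4.3]. We know of no second proof of the whole theorem of [HJP], including the valuations and block approximation. The present work gives a short one.

B. THE MAIN THEOREM. The statement and the notions in it are those of [HJP]. We recall the definitions right after the statement.

MAIN THEOREM:

(a) *If a proper Henselian field-valuation structure $\mathbf K$ satisfies the block approximation condition, then the proper group structure $\mathrm{Gal}(\mathbf K)$ is projective.*

(b) *Let $\mathbf G=(G,X,G_x)_{x\in X}$ be a proper projective group structure with a Galois approximation $\bar\kappa\colon\mathbf G\to\mathrm{Gal}(\mathbf k)$, where $\mathbf k=(k,Y,k_y)_{y\in Y}$. Then $\bar\kappa$ lifts to an isomorphism $\kappa\colon\mathbf G\to\mathrm{Gal}(\mathbf K)$, where $\mathbf K=(K,X,K_x,v_x)_{x\in X}$ is a proper Henselian field-valuation structure satisfying the block approximation condition. Each $v_x$ is trivial on $k$. If $k$ is perfect, then $K$ can be taken perfect, with $k_{\bar\kappa(x)}$ as the residue field of $(K_x,v_x)$.*

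Part (a) is [HJP, Thm. 12.5]. The word "Henselian" appears there, but not in the introduction of [HJP]. Remark 2.4 shows that it is needed. For the variant of (b) in [HJP, Thm. 15.4], where $K$ is always perfect, replace $k$ by its perfect hull.

Groups act from the right, and homomorphisms of profinite groups are continuous. We write $K_s$ and $\tilde K$ for the separable and algebraic closures of $K$. Valuations may be trivial, and the value of a tuple is the least value of its entries. A **variety** over $K$ is a smooth, geometrically integral, closed subscheme of some $\mathbb A^n_K$.

A **group space** $(X,G)$ is a profinite space $X$ with a continuous action of a profinite group $G$. The stabilizer of $x$ is denoted by $S_x$. A **morphism** $\varphi$ of group spaces consists of a continuous map and a homomorphism with $\varphi(x^g)=\varphi(x)^{\varphi(g)}$.

A **group structure** $\mathbf G=(G,X,G_x)_{x\in X}$ is a group space with closed subgroups $G_x\le G$ such that:

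(1a) $S_x\le G_x$ and $G_{x^g}=G_x^g$.

(1b) The map $x\mapsto G_x$ is continuous in the étale topology, whose basic open sets are $\{\Gamma\mid\Gamma\le U\}$, with $U$ an open subgroup of $G$.

It is **proper** if the map in (1b) is a homeomorphism onto its image. A **morphism** $\varphi\colon\mathbf G\to\mathbf A=(A,I,A_i)_{i\in I}$ is a morphism of group spaces with $\varphi(G_x)\le A_{\varphi(x)}$. It is a **rigid epimorphism** if $\varphi(G)=A$, $\varphi(X)=I$, and each map $G_x\to A_{\varphi(x)}$ is bijective. It is a **cover** if, in addition, the fibers of $X\to I$ are the orbits of $\mathrm{Ker}(\varphi)$. We call $\mathbf G$ **projective** if, for every cover $\mathbf B\to\mathbf A$ of finite group structures, every morphism $\mathbf G\to\mathbf A$ lifts to a morphism $\mathbf G\to\mathbf B$.

A **field structure** $\mathbf K=(K,X,K_x)_{x\in X}$ consists of fields $K\subseteq K_x\subseteq K_s$ and an action of $\mathrm{Gal}(K)$ on $X$ for which $\mathrm{Gal}(\mathbf K)=(\mathrm{Gal}(K),X,\mathrm{Gal}(K_x))_{x\in X}$ is a group structure. A **Galois approximation** of $\mathbf G$ is a rigid epimorphism $\bar\kappa\colon\mathbf G\to\mathrm{Gal}(\mathbf k)$, with $\mathbf k$ a field structure. A morphism $\kappa\colon\mathbf G\to\mathrm{Gal}(\mathbf K)$ **lifts** $\bar\kappa$ if $K/k$ is regular and restriction to $k_s$ extends to a morphism $\rho\colon\mathrm{Gal}(\mathbf K)\to\mathrm{Gal}(\mathbf k)$ with $\rho\circ\kappa=\bar\kappa$.

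A **field-valuation structure** is a field structure with a valuation $v_x$ on each $K_x$ such that:

(2a) Each $g\in\mathrm{Gal}(K)$ carries $v_x$ to $v_{x^g}$.

(2b) For each $u\in K_s$, the sets $\{x\mid u\in K_x,\ v_x(u)>0\}$ and $\{x\mid u\in K_x,\ v_x(u)\ge0\}$ are open in $X$.

Condition (2b) spells out the continuity of the maps $x\mapsto v_x|_L$ required in [HJP]. The structure is **proper** if $\mathrm{Gal}(\mathbf K)$ is proper, and **Henselian** if each $v_x$ has only one extension to $K_s$.

A **block approximation problem** is a system $(V,X_i,L_i,\mathbf a_i,c_i)_{i\in I_0}$, with $I_0$ finite, such that:

(3a) $X_i$ is open-closed in $X$, and $L_i/K$ is a finite separable extension with $L_i\subseteq K_x$ for all $x\in X_i$.

(3b) $\mathrm{Gal}(L_i)$ is the stabilizer of the set $X_i$ in $\mathrm{Gal}(K)$.

(3c) $X$ is the disjoint union of the sets $X_i^g$, where $i\in I_0$ and $g$ ranges over representatives of the cosets $\mathrm{Gal}(L_i)g$.

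(3d) $V$ is a variety over $K$, $\mathbf a_i\in V(L_i)$, and $c_i\in K^\times$.

The **block approximation condition** asks that for each such problem there be a point $\mathbf z\in V(K)$ with $v_x(\mathbf z-\mathbf a_i)>v_x(c_i)$ for all $i\in I_0$ and $x\in X_i$.

Each half of our proof rests on one observation.

For (a), let $(J,B)$ be the finite group space to which we want to lift, and let $N\le B$ be the kernel of the cover. We approximate the standard basis vectors of $\mathbb A^J$ on a twisted form of $\mathbb A^J/N$. A point $\mathbf w$ above the approximating point gives the lifted homomorphism, as in Ax's theorem. It also gives the lifted map $X\to J$: in the relevant $N$-orbit, exactly one coordinate of $\mathbf w$ has residue $1$ at $v_x$.

For (b), we construct $K_s$, with its $G$-action, as a field of locally constant functions from $X$ to an algebraically closed valued field $(M,v)$. We then put $v_x(u)=v(u(x))$. These valuations vary continuously with $x$ and are permuted by $G$. They are Henselian on $K_x$ because $G_x$ fixes $v_x$. Projectivity enters only to choose roots of a polynomial coherently over $X$, and that is a finite embedding problem.

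As a result we need neither infinite embedding problems, nor the construction of special partitions and special covers, nor ramification theory, nor a uniform Hensel's lemma, nor rigid Henselian extensions. No result of [HJP] is assumed. Beyond basic field theory and commutative algebra we use three standard facts, stated as (5a), (5b), and (10).

Several ingredients come from earlier work.

- Twisting a permutation representation is the usual route to Ax's theorem; see [HJP, Lemma 6.2].
- Polynomials that reduce to $T^{m-1}(T\pm1)$ detect decomposition fields in [Koe, Lemma 2.10] and [HJP, Lemma 8.3]. Permuted variables are specialized to prescribe a decomposition group in [Koe, Lemma 2.8].
- Waterhouse [Wat] makes a profinite group act faithfully by adjoining permuted variables.
- Adjoining an infinitely close generic point, and iterating transfinitely, is the method of [HJP, Section 15].
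- Enlarging a field while keeping the acting group fixed is familiar from existentially closed fields with a group action [Sjö], [HoK].

## 1. Group Spaces and Block Maps

We first restate projectivity and block approximation in terms of equivariant maps. Condition (P) below is the notion of projectivity for "piles" used in [HaZ] and [Lop].

Consider the following condition on a group space $(X,G)$.

(P) Let $(J,B)$ be a finite group space and $N$ a normal subgroup of $B$ acting freely on $J$. Then every morphism $\varphi\colon(X,G)\to(J/N,B/N)$ lifts to a morphism $\gamma\colon(X,G)\to(J,B)$.

We view $\varphi(x)$ as a subset of $J$ and $\varphi(g)$ as a subset of $B$. Thus $\gamma$ lifts $\varphi$ when $\gamma(x)\in\varphi(x)$ and $\gamma(g)\in\varphi(g)$.

LEMMA 1.1: *Let $\mathbf G=(G,X,G_x)_{x\in X}$ be a proper group structure. Then $G_x=S_x$ for all $x$, and $\mathbf G$ is projective if and only if $(X,G)$ satisfies* (P).

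*Proof:* If $g\in G_x$, then $G_{x^g}=G_x$, so $x^g=x$. Hence $G_x=S_x$. Since morphisms of group spaces map stabilizers into stabilizers, every morphism from $(X,G)$ to the group space of a group structure is a morphism of group structures. It remains to match covers with the quotient maps in (P).

The kernel $N$ of a cover $(B,J,B_j)_{j\in J}\to(A,I,A_i)_{i\in I}$ meets each $B_j$, hence each $S_j$, trivially. So $N$ acts freely on $J$, and $(I,A)=(J/N,B/N)$.

Conversely, given $J,B,N$ as in (P), equip $(J,B)$ and $(J/N,B/N)$ with their stabilizers. The map from $S_j$ to the stabilizer of the orbit $j^N$ in $B/N$ is injective, because $N$ acts freely. It is surjective, because $j^b=j^n$ implies $bn^{-1}\in S_j$. So the quotient map is a cover. ∎

A **block map** on a group space $(X,G)$ is a locally constant $G$-equivariant map from $X$ to a $G$-set. Its image is finite.

Let $\mathbf K$ be a proper Henselian field-valuation structure and $G=\mathrm{Gal}(K)$. We write $v_x$ also for the unique extension of $v_x$ to $K_s$. By uniqueness and (2a),

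$$v_x(u)>0\iff v_{x^g}(u^g)>0\qquad(u\in K_s,\ g\in G).\tag{4}$$

LEMMA 1.2: *Let $\mathbf K$ be a proper Henselian field-valuation structure and $V$ a variety over $K$.*

(a) *For each block approximation problem $(V,X_i,L_i,\mathbf a_i,c_i)_{i\in I_0}$ there is a block map $\mathbf a\colon X\to V(K_s)$ with the value $\mathbf a_i$ on $X_i$.*

(b) *Suppose $\mathbf K$ satisfies the block approximation condition. Then for each block map $\mathbf a\colon X\to V(K_s)$ there is $\mathbf z\in V(K)$ with $v_x(\mathbf z-\mathbf a(x))>0$ for all $x\in X$.*

*Proof of (a):* Give $\mathbf a$ the value $\mathbf a_i^g$ on $X_i^g$ for all $g\in G$. This is consistent by (3b) and (3c), because $\mathrm{Gal}(L_i)$ fixes $\mathbf a_i$.

*Proof of (b):* Let $\mathbf a_i$, $i\in I_0$, represent the $G$-orbits in $\mathbf a(X)$. Put $X_i=\mathbf a^{-1}(\mathbf a_i)$, $L_i=K(\mathbf a_i)$, and $c_i=1$. The sets $X_i^g$ are the nonempty fibers of $\mathbf a$, so (3b) and (3c) hold. For $x\in X_i$, the group $\mathrm{Gal}(K_x)=S_x$ fixes $\mathbf a_i$, so (3a) holds. A solution $\mathbf z$ of this problem satisfies the required inequality on each $X_i$. By (4), it does so on all of $X$. ∎

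## 2. From Block Approximation to Projectivity

Throughout this section, $\mathbf K=(K,X,K_x,v_x)_{x\in X}$ is a proper Henselian field-valuation structure satisfying the block approximation condition, and $G=\mathrm{Gal}(K)$. The first lemma and its proof are a part of [HJP, Lemma 11.2].

LEMMA 2.1: *For each $u\in K_s$ the set $\{x\in X\mid v_x(u)>0\}$ is open.*

*Proof:* Suppose $v_x(u)>0$. By (4), all conjugates of $u$ over $K_x$ have positive value. Hence the minimal polynomial $T^m+c_1T^{m-1}+\dots+c_m$ of $u$ over $K_x$ satisfies $v_x(c_l)>0$ for all $l$. By (2b), $v_y(c_l)>0$ for all $l$ and all $y$ near $x$. This forces $v_y(u)>0$. ∎

LEMMA 2.2: *Let $V$ be a variety over $K$, $\mathbf a\colon X\to V(K_s)$ a block map, and $\mathcal F$ a finite subset of $K_s[V]$. Then there is $\mathbf z\in V(K)$ with $v_x\big(F(\mathbf z)-F(\mathbf a(x))\big)>0$ for all $F\in\mathcal F$ and $x\in X$.*

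*Proof:* Splitting sums, we may assume that each $F\in\mathcal F$ has the form $uf$ with $u\in K_s$ and $f\in K[V]$. Let $c_0T^m+c_1T^{m-1}+\dots+c_m$, with $c_0=1$, be the minimal polynomial of $u$ over $K$. Every valuation $v$ of $K_s$ satisfies $v(u)\ge\min_l v(c_l)$. This is clear if $v(u)\ge0$. Otherwise it follows from $u=-c_1-c_2u^{-1}-\dots-c_mu^{1-m}$.

Embed $V$ in a larger affine space by adding the functions $c_lf$, for all $F\in\mathcal F$, as coordinates. Lemma 1.2(b) gives $\mathbf z\in V(K)$ with $v_x(c_l)+v_x\big(f(\mathbf z)-f(\mathbf a(x))\big)>0$ for all $F$, $l$, and $x$. Take the minimum over $l$. ∎

We use two standard facts.

(5a) *Free quotients* [SGA1, Exp. V, §§1–2]. Let a finite group $N$ act on a finitely generated algebra $S$ over a field, freely on the geometric points of $\mathrm{Spec}(S)$. Then $S^N$ is finitely generated and $\mathrm{Spec}(S)\to\mathrm{Spec}(S^N)$ is a finite étale $N$-torsor.

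(5b) *Galois descent.* If $\mathrm{Gal}(K)$ acts semilinearly, with open stabilizers, on a $K_s$-vector space $E$, then $E=K_s\otimes_KE^{\mathrm{Gal}(K)}$.

THEOREM 2.3: *The group structure $\mathrm{Gal}(\mathbf K)$ is projective.*

*Proof:* By Lemma 1.1, it suffices to verify (P). Let $J,B,N,\varphi$ be as there. If $J$ is empty, then so is $X$, and we replace $J$ by $B$ with right multiplication. So assume $J\ne\emptyset$.

PART A: *A variety and a block map.* Let $T_j$, $j\in J$, be the coordinates of $\mathbb A^J$ and $\mathbf e_j$, $j\in J$, its standard basis vectors. Put

$$\Delta=\sum_{j\in J}T_j\prod_{n\in N,\ n\ne1}(T_j-T_{j^n}).$$

Since $N$ is normal, $\Delta$ is invariant under the substitutions $T_j\mapsto T_{j^b}$, $b\in B$. It vanishes at every point fixed by a nontrivial element of $N$. Since $N$ acts freely on $J$, we have $\Delta(\mathbf e_j)=1$ for all $j$. Let $S=K_s[T_j\mid j\in J][\Delta^{-1}]$ and $W=\mathrm{Spec}(S)$.

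The group $H=\{(b,g)\in B\times G\mid b\in\varphi(g)\}$ is an extension of $G$ by $N$. Let $h=(b,g)\in H$ act on $S$ by $T_j\mapsto T_{j^b}$ and by $g$ on $K_s$. On points $\mathbf w\in W(K_s)$ the corresponding action is $(\mathbf w^h)_{j^b}=w_j^g$.

Put $V=\mathrm{Spec}(S^H)$. By (5b), $K_s[V]=S^N$. By (5a), $W\to V\times_KK_s$ is a finite étale $N$-torsor. Since $W$ is smooth and geometrically integral, so is $V$. Thus $V$, with any closed embedding in an affine space, is a variety over $K$. As $K_s$ is separably closed, the map $\pi\colon W(K_s)\to V(K_s)$ is surjective and $N$ acts simply transitively on each fiber. Also,

$$\pi(\mathbf w^{(b,g)})=\pi(\mathbf w)^g.\tag{6}$$

Define $\mathbf a(x)=\pi(\mathbf e_j)$ for any $j\in\varphi(x)$. This does not depend on $j$. By (6) and the identity $\mathbf e_j^{(b,g)}=\mathbf e_{j^b}$, the map $\mathbf a\colon X\to V(K_s)$ is a block map.

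For each $N$-orbit $i\subseteq J$, the coefficients of $\prod_{j\in i}(T-T_j)$, as a polynomial in $T$, lie in $S^N$. Apply Lemma 2.2 to all these coefficients. Let $\mathbf z\in V(K)$ be the resulting point and choose $\mathbf w\in\pi^{-1}(\mathbf z)$. With $\mathfrak m_x$ denoting the maximal ideal of $v_x$, we obtain

$$\prod_{j\in\varphi(x)}(T-w_j)\equiv T^{|N|-1}(T-1)\pmod{\mathfrak m_x}\qquad\text{for all }x\in X.\tag{7}$$

PART B: *The lift on $G$.* By (6), $H$ preserves $\pi^{-1}(\mathbf z)$. Hence, for each $g\in G$ there is exactly one $\gamma(g)\in\varphi(g)$ such that $(\gamma(g),g)$ fixes $\mathbf w$. Explicitly,

$$w_{j^{\gamma(g)}}=w_j^g\qquad\text{for all }j\in J.\tag{8}$$

The graph of $\gamma$ is the stabilizer of $\mathbf w$, so $\gamma$ is a homomorphism. It is continuous, being trivial on $\mathrm{Ker}(\varphi)\cap\mathrm{Gal}(K(\mathbf w))$.

PART C: *The lift on $X$.* By (7), the $w_j$ with $j\in\varphi(x)$ are $v_x$-integral, and $v_x(w_j-1)>0$ for exactly one $j\in\varphi(x)$. Call this index $\gamma(x)$. By Lemma 2.1, each fiber

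$$\gamma^{-1}(j)=\{x\in X\mid j\in\varphi(x),\ v_x(w_j-1)>0\}$$

is open. Finally, let $j=\gamma(x)$ and $g\in G$. Then $j^{\gamma(g)}\in\varphi(x^g)$, and $v_{x^g}(w_{j^{\gamma(g)}}-1)>0$ by (4) and (8). So $\gamma(x^g)=\gamma(x)^{\gamma(g)}$, and $\gamma$ is a morphism lifting $\varphi$. ∎

This proves Part (a) of the Main Theorem. The following remark is not used later.

*Remark 2.4: The Henselian hypothesis.* Let $K$ be a PAC field of characteristic $0$ with a non-normal cubic extension $L$. Let $X$ be the set of the three conjugates of $L$, and transport a nontrivial valuation of $L$ to each of them. This is a proper field-valuation structure.

A block approximation problem for it has just one nonempty $X_i$. If $X_i=X$, then $\mathbf a_i$ is itself a solution. Otherwise $X_i$ is a point, and a solution exists by Kollár's theorem [Kol]: over a PAC field, $V(K)$ is dense in $V(\tilde K)$ for every nontrivial valuation of $\tilde K$.

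However, the three groups $\mathrm{Gal}(K_x)$ are open in an infinite group, whereas distinct groups $G_x$ of a projective structure meet trivially [HJP, Prop. 4.6(a)]. So Part (a) fails without the word "Henselian". ∎

## 3. Fields of Locally Constant Functions

In this section and the next we fix a group space $(X,G)$ with $X\ne\emptyset$, a field $k$, and an epimorphism $\lambda\colon G\to\mathrm{Gal}(k)$ which is injective on each $S_x$. We let $G$ act on $k_s$ through $\lambda$. We begin with the fields in which our functions take their values.

*Definition 3.1: Targets.* A **target** is an algebraically closed valued field $(M,v)$ containing $k_s$, with an action of $G$ by automorphisms, such that:

(9a) The action extends that on $k_s$, and every element of $M$ has an open stabilizer.

(9b) $v(c^g)=v(c)$ for all $c\in M$ and $g\in G$.

(9c) $v$ is trivial on $k_s$, and its residue field is algebraic over $k_s$.

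For example, $\tilde k$ with the trivial valuation is a target. ∎

For variables $\mathbf t=(t_1,\dots,t_r)$, let $M\{\mathbf t\}$ be the ring of those series in $M[[\mathbf t]]$ whose coefficients lie in a finitely generated subfield of $M$. The group $G$ acts on it through the coefficients. To embed it in a target we use a theorem of Mac Lane [Mac]:

(10) If $M$ is an algebraically closed field and $\Gamma$ is a divisible ordered abelian group, then the field $M((t^\Gamma))$ of series $\sum_{\delta\in\Gamma}c_\delta t^\delta$ with well-ordered support is algebraically closed.

LEMMA 3.2: *Every target $(M,v)$ extends to a target $(M',v)$ containing $M\{\mathbf t\}$, compatibly with the $G$-action, such that $v(\xi)>v(c)$ for all $c\in M^\times$ and all $\xi\in M\{\mathbf t\}$ with constant term $0$.*

*Proof:* Order $\Gamma=\mathbb Q^r$ lexicographically. Since $\mathbb N^r$ is well-ordered, $M[[\mathbf t]]\subseteq M((t^\Gamma))$. Let $G$ act on $M((t^\Gamma))$ through the coefficients, and let $M'$ be the subfield of all series with an open stabilizer. It is $G$-stable and contains $M\{\mathbf t\}$.

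The stabilizer of any series is closed, being the intersection of the stabilizers of its coefficients. A series which is algebraic over $M'$ has a finite orbit, so its stabilizer is open. By (10), $M'$ is therefore algebraically closed.

For a nonzero series $\xi$ with lowest term $c_\delta t^\delta$, put $v(\xi)=(\delta,v(c_\delta))$ in the lexicographic product $\Gamma\times v(M^\times)$. This is a $G$-invariant valuation. It extends the valuation of $M$ and has the same residue field. If $\xi\in M\{\mathbf t\}$ has constant term $0$, then $\delta>0$, so $v(\xi)$ exceeds all of $v(M^\times)$. ∎

Let $C(X,M)$ be the ring of locally constant functions $X\to M$. It contains $M$ as the constants. Write $\iota_x(u)=u(x)$, and let $G$ act on $C(X,M)$ by the rule

$$\iota_{x^g}(u^g)=\iota_x(u)^g.\tag{11}$$

Each $u$ has finitely many values, taken on open-closed sets, so its stabilizer is open.

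*Definition 3.3: Models.* A **model** is a pair $(M,\Omega)$, where $M$ is a target and $\Omega$ is a $G$-stable subfield of $C(X,M)$ which contains $k_s$ and is separable over it (not necessarily algebraic). Its **fixed field** is $K=\Omega^G$. Each $\iota_x$ embeds $\Omega$ in $M$, so $v_x=v\circ\iota_x$ is a valuation of $\Omega$. By (9b) and (11),

$$v_{x^g}(u^g)=v_x(u),\quad\text{and }x\mapsto v_x(u)\text{ is locally constant.}\tag{12}$$

A model $(M',\Omega')$ **extends** $(M,\Omega)$ if $M'$ extends $M$ as a valued field with $G$-action and $\Omega\subseteq\Omega'$. The pair $(\tilde k,k_s)$ is a model, and so is the union of any chain of models. ∎

A nowhere vanishing function is a unit of $C(X,M)$. This gives a way to enlarge $\Omega$.

(13) Let $\mathbf z\in C(X,M')^n$, with $M'$ extending $M$, and let $\mathfrak p$ be a prime ideal of $\Omega[T_1,\dots,T_n]$. Suppose that for every $x\in X$ the kernel of $Q\mapsto\iota_x(Q(\mathbf z))$ is $\mathfrak p$. Then all nonzero elements of $\Omega[\mathbf z]$ are units of $C(X,M')$. Hence $\mathbf z$ generates a subfield $\Omega(\mathbf z)$, isomorphic to the quotient field of $\Omega[T_1,\dots,T_n]/\mathfrak p$.

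## 4. Three Extension Lemmas

Let $(M,\Omega)$ be a model with fixed field $K$. We extend it in three ways, in order to make the action faithful, to make $\Omega$ separably closed, and to solve approximation problems.

LEMMA 4.1: *Let $U$ be an open normal subgroup of $G$. Then some extension $(M',\Omega')$ has an element $f\in\Omega'$ whose stabilizer is $U$.*

*Proof:* Put $R=C(X,M)$.

PART A: *For each $x\in X$ the ring homomorphisms $\chi_h\colon R^U\to M$ given by $\chi_h(e)=e^h(x)$, $h\in G/U$, are distinct.* We use the usual conjugacy argument for rings of invariants (cf. [Bou, Chap. V, §2.2]). As $R^U$ is $G$-stable, it suffices to consider $h\in G$ with $\chi_h=\chi_1$ and to prove that $h\in U$.

Let $f_1,\dots,f_m\in R$. Form the product of the distinct $U$-conjugates of the linear form $T_0-\sum_lf_lT_l$. Its coefficients lie in $R^U$, so $\chi_1$ and $\chi_h$ map it to the same polynomial over $M$. Comparing linear factors, we find $u\in U$ with $f_l^u(x)=f_l^h(x)$ for all $l$. These $u$ form a closed set. By compactness, a single $u\in U$ satisfies $f^u(x)=f^h(x)$ for all $f\in R$.

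Thus $g=u^{-1}h$ satisfies $f^g(x)=f(x)$ for all $f\in R$. Characteristic functions show that $g\in S_x$, and constants show that $\lambda(g)=1$. Hence $g=1$ and $h\in U$.

PART B: *Construction of $f$.* By Dedekind's lemma, the $\chi_h$ are linearly independent over $M$. Equivalently, the vectors $(e^h(x))_{h\in G/U}$, $e\in R^U$, span $M^{G/U}$. Finitely many $e$ suffice, and the same ones work in a neighborhood of $x$. By compactness, there are $e_1,\dots,e_r\in R^U$ which work for all $x$.

Take $M'\supseteq M\{t_1,\dots,t_r\}$ from Lemma 3.2 and put $f=\sum_le_lt_l\in C(X,M')$. Then $U$ fixes $f$. For each $x$, the linear forms $f^h(x)=\sum_le_l^h(x)t_l$, $h\in G/U$, are linearly independent, hence algebraically independent, over $M$. By (13) with $\mathfrak p=0$, the functions $f^h$ generate a purely transcendental extension $\Omega'$ of $\Omega$ in $C(X,M')$. It is $G$-stable. Since the $f^h$ are distinct, the stabilizer of $f$ is $U$. ∎

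LEMMA 4.2: *Suppose $(X,G)$ satisfies* (P). *Then each monic separable polynomial $p\in K[T]$ splits in some extension $(M,\Omega')$.*

*Proof:* Let $E$ be an abstract splitting field of $p$ over $\Omega$, let $Z\subseteq E$ be the set of roots, and put $N=\mathrm{Gal}(E/\Omega)$. Write $E=\Omega[T_z\mid z\in Z]/(q_1,\dots,q_s)$, with $T_z$ corresponding to $z$. We embed $E$ in $C(X,M)$.

PART A: *A finite embedding problem.* There are only finitely many polynomials $\iota_x(p)$, and $\iota_{x^g}(p)=\iota_x(p)^g$. So the set $D\subseteq M$ of all their roots is finite and $G$-stable.

Let $H$ be the group of pairs $(\sigma,g)$, where $g\in G$ and $\sigma$ is an automorphism of $E$ which acts on $\Omega$ as $g$ does. Since $G$ fixes $p$, the projection $H\to G$ is surjective. Its kernel is $N$. Let $B$ be the image of $H$ in $\mathrm{Sym}(Z)\times\mathrm{Sym}(D)$. As $N$ acts faithfully on $Z$, we may view it as a normal subgroup of $B$. We obtain a homomorphism $\varphi\colon G=H/N\to B/N$. It is continuous: if $g$ fixes the elements of $D$ and the coefficients of the $q_l$, then $g$ has an extension to $E$ fixing each $z\in Z$, so $\varphi(g)=1$.

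Let $J$ be the set of injective maps $Z\to D$. The group $B$ acts on $J$ by

$$j^{(\sigma,g)}(z^\sigma)=j(z)^g,\tag{14}$$

and $N$ acts freely. For $x\in X$ put

$$\varphi(x)=\{\mu|_Z\mid\mu\colon E\to M\text{ is an embedding which extends }\iota_x|_\Omega\}.$$

Since $M$ is algebraically closed and $E/\Omega$ is Galois, this is one $N$-orbit in $J$. It is the set of common zeros of $\iota_x(q_1),\dots,\iota_x(q_s)$, so it is locally constant in $x$. If $\mu$ extends $\iota_x$ and $(\sigma,g)\in H$, then $u^\sigma\mapsto\mu(u)^g$ extends $\iota_{x^g}$, by (11). Hence $\varphi\colon(X,G)\to(J/N,B/N)$ is a morphism.

PART B: *The embedding.* By (P), $\varphi$ lifts to a morphism $\gamma\colon(X,G)\to(J,B)$. Let $\mu_x\colon E\to M$ be the extension of $\iota_x$ with $\mu_x|_Z=\gamma(x)$. For $u\in E$ define a function $\hat u$ on $X$ by $\hat u(x)=\mu_x(u)$.

The map $u\mapsto\hat u$ is a ring homomorphism. It is the identity on $\Omega$, and $\hat z$ is locally constant for $z\in Z$. Hence it maps $E=\Omega[Z]$ isomorphically onto a subfield $\Omega'$ of $C(X,M)$, which is separable over $\Omega$ and splits $p$.

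Let $g\in G$. As $\gamma(g)\in\varphi(g)$, the element $\gamma(g)$ is the image of some $(\sigma,g)\in H$. For all $z\in Z$ and $x\in X$, (11) and (14) give

$$\hat z^g(x^g)=\big(\gamma(x)(z)\big)^g=\gamma(x)^{\gamma(g)}(z^\sigma)=\gamma(x^g)(z^\sigma).$$

Thus $\hat z^g=\widehat{z^\sigma}$, and $\Omega'$ is $G$-stable. ∎

LEMMA 4.3: *Let $V\subseteq\mathbb A^n_K$ be a variety and $\mathbf a\colon X\to V(\Omega)$ a block map. Then some extension $(M',\Omega')$, with fixed field $K'$, has a point $\mathbf z\in V(K')$ with $v_x(\mathbf z-\mathbf a(x))>v_x(c)$ for all $x\in X$ and $c\in K^\times$.*

*Proof:* Let $r=\dim(V)$ and let $K_0\subseteq K$ be a finitely generated field of definition of $V$.

Consider $\mathbf b\in\mathbf a(X)$. Over $K_0(\mathbf b)$ it is a smooth rational point of $V$, so its completed local ring is isomorphic to $K_0(\mathbf b)[[t_1,\dots,t_r]]$. Expanding the coordinates gives a tuple $P_{\mathbf b}\in K_0(\mathbf b)[[\mathbf t]]^n$ with constant term $\mathbf b$. The integral scheme $V\times_K\Omega$ then has the completed local ring $\Omega[[\mathbf t]]$ at $\mathbf b$. A Noetherian local ring embeds in its completion. Therefore:

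(15) A polynomial over $\Omega$ vanishes at $P_{\mathbf b}$ if and only if it vanishes on $V\times_K\Omega$.

Choose $P_{\mathbf b}$ in this way for one point in each $G$-orbit of $\mathbf a(X)$, and put $P_{\mathbf b^g}=P_{\mathbf b}^g$, with $g$ acting on the coefficients. This is consistent, because an element of $G$ which fixes $\mathbf b$ fixes $K_0(\mathbf b)$ pointwise. As $V$ is defined over $K$, (15) holds for all $\mathbf b\in\mathbf a(X)$.

Take $M'\supseteq M\{\mathbf t\}$ from Lemma 3.2. Applied to coefficients, $\iota_x$ embeds $\Omega[[\mathbf t]]$ in $M[[\mathbf t]]$. Define

$$\mathbf z(x)=\iota_x(P_{\mathbf a(x)})\in M\{\mathbf t\}^n.$$

The restriction of $\iota_x$ to a finitely generated field $K_0(\mathbf b)$ is locally constant in $x$. Hence $\mathbf z\in C(X,M')^n$. By (11),

$$\mathbf z(x^g)=\iota_{x^g}(P_{\mathbf a(x)}^g)=\mathbf z(x)^g,$$

so $G$ fixes $\mathbf z$.

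For $Q\in\Omega[T_1,\dots,T_n]$, the value of $Q(\mathbf z)$ at $x$ is $\iota_x(Q(P_{\mathbf a(x)}))$. By (15) and (13), $\mathbf z$ is a generic point of $V$ over $\Omega$ and generates a subfield $\Omega'=\Omega(\mathbf z)$ of $C(X,M')$. This field is $G$-stable. It is separable over $\Omega$, because $V$ is geometrically integral. Thus $(M',\Omega')$ is a model and $\mathbf z\in V(K')$.

Finally, $\iota_x(\mathbf z-\mathbf a(x))=\iota_x(P_{\mathbf a(x)}-\mathbf a(x))$ has constant term $0$. By Lemma 3.2, its value exceeds $v(\iota_x(c))=v_x(c)$. ∎

The proof applies equally when $V$ is only locally closed in $\mathbb A^n_K$. So Part (b) of the Main Theorem also holds if such varieties are allowed in (3d).

## 5. Realization of Projective Group Structures

We now iterate the lemmas of Section 4 and read off the field-valuation structure from the resulting model.

PROPOSITION 5.1: *Let $(X,G)$, $k$, and $\lambda$ be as in Section 3, and suppose $(X,G)$ satisfies* (P). *Then there is a model $(M,\Omega)$, with fixed field $K$, such that:*

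(a) *$\Omega=K_s$, and the action defines an isomorphism $G\to\mathrm{Gal}(K)$.*

(b) *$K/k$ is regular. If $k$ is perfect, then so is $K$.*

(c) *For each variety $V$ over $K$, each block map $\mathbf a\colon X\to V(\Omega)$, and each finite set $C\subseteq K^\times$, there is $\mathbf z\in V(K)$ with $v_x(\mathbf z-\mathbf a(x))>v_x(c)$ for all $x\in X$ and $c\in C$.*

*Proof:* We build an ascending sequence of models $(M_m,\Omega_m)$ with fixed fields $K^{(m)}$, starting from $(\tilde k,k_s)$. Given the $m$th model, well-order the set consisting of

- all open normal subgroups of $G$,
- all monic separable polynomials over $K^{(m)}$, and
- all pairs $(V,\mathbf a)$, with $V$ a variety over $K^{(m)}$ and $\mathbf a\colon X\to V(\Omega_m)$ a block map.

Treat these in turn by Lemmas 4.1, 4.2, and 4.3, taking unions at limit steps and at the end. Each datum remains admissible in every extension, and the element, roots, or point found for it keep their properties in every later extension. The result is $(M_{m+1},\Omega_{m+1})$.

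If $k$ is perfect of positive characteristic, we also replace $\Omega_{m+1}$ by its perfect hull in $C(X,M_{m+1})$. This is again a model: Frobenius is an automorphism of that ring commuting with $G$, and every extension of $k_s$ is now separable.

Let $(M,\Omega)$ be the union of the sequence. Then $K=\bigcup_mK^{(m)}$.

Every element of $\Omega$ has a finite $G$-orbit, so it is separable algebraic over $K$. Every monic separable polynomial over $K$ has its coefficients in some $K^{(m)}$, so it splits in $\Omega$. Hence $\Omega=K_s$. The homomorphism $G\to\mathrm{Gal}(K)$ is continuous, because stabilizers are open. It is injective by Lemma 4.1. Its image is closed and has the fixed field $K$, so it is surjective. This proves (a).

The field $K$ is separable over $k$, because $\Omega$ is. Since $\lambda$ is surjective, $K\cap k_s=k_s^G=k$. So $K/k$ is regular. If $k$ is perfect, then $\Omega$ is perfect, hence so is $\Omega^G$. This proves (b).

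In (c), the variety $V$ and the finite sets $\mathbf a(X)$ and $C$ already belong to the $m$th model for some $m$. The point supplied for $(V,\mathbf a)$ at the next stage is as required. ∎

THEOREM 5.2: *Part (b) of the Main Theorem holds.*

*Proof:* By Lemma 1.1, $G_x=S_x$ for all $x$, and $(X,G)$ satisfies (P). The group component $\lambda\colon G\to\mathrm{Gal}(k)$ of $\bar\kappa$ is surjective, and it is injective on each $S_x$.

CASE A: $X\ne\emptyset$. Take $(M,\Omega)$ and $K$ from Proposition 5.1. Let $\kappa$ consist of the isomorphism $G\to\mathrm{Gal}(K)$ and the identity of $X$. Put $K_x=\Omega^{G_x}$ and $\mathbf K=(K,X,K_x,v_x|_{K_x})_{x\in X}$. Then $\kappa$ identifies $\mathbf G$ with $\mathrm{Gal}(\mathbf K)$, which is therefore a proper group structure. Conditions (2a) and (2b) follow from (12).

The extensions of $v_x|_{K_x}$ to $K_s$ are conjugate under $\mathrm{Gal}(K_x)=S_x$. By (12), that group fixes $v_x$. So the extension is unique, and $\mathbf K$ is Henselian. Lemma 1.2(a) and Proposition 5.1(c) give the block approximation condition.

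The extension $K/k$ is regular, and the group component of $\rho=\bar\kappa\circ\kappa^{-1}$ is restriction to $k_s$. Hence $\kappa$ lifts $\bar\kappa$. By (9c), each $v_x$ is trivial on $k_s$.

Suppose $k$ is perfect. Then $K$ is perfect. Let $u\in K_x$ with $v_x(u)\ge0$. By (9c), there is a unique $c\in k_s$ with $v_x(u-c)>0$. By (12), $G_x$ fixes $c$, so $c\in k_{\bar\kappa(x)}$. Since $k_{\bar\kappa(x)}\subseteq K_x$, it is the residue field of $K_x$.

CASE B: $X=\emptyset$. Now the block approximation condition only asks that each variety over $K$ have a rational point. Let $X'$ be a copy of $G$, on which $G$ acts by right multiplication. Its stabilizers are trivial.

The group space $(X',G)$ satisfies (P). Indeed, given $\varphi$, lift its group component to $\gamma\colon G\to B$ using (P) for $(\emptyset,G)$. Choose $j\in J$ above the image of the point $1\in X'$, and map $g\in X'$ to $j^{\gamma(g)}$.

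Proposition 5.1, applied to $(X',G)$, gives a regular extension $K/k$, perfect if $k$ is, and an isomorphism $G\to\mathrm{Gal}(K)$ lifting $\lambda$. A variety $V$ over $K$ is smooth, so it has a point $\mathbf b\in V(K_s)$. Then $g\mapsto\mathbf b^g$ is a block map on $X'$, and Proposition 5.1(c) gives $V(K)\ne\emptyset$. ∎

## References

[Bou] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.

[Ers] Yu. L. Ershov, *Projectivity of the absolute Galois groups of multi-valued fields*, Mat. Tr. **6** (2003), no. 1, 28–33; Siberian Adv. Math. **14** (2004), no. 1, 1–6.

[FrJ] M. D. Fried and M. Jarden, *Field Arithmetic*, Springer, 1986.

[HaJ1] D. Haran and M. Jarden, *The absolute Galois group of a pseudo real closed field*, Ann. Scuola Norm. Sup. Pisa **12** (1985), 449–489.

[HaJ2] D. Haran and M. Jarden, *The absolute Galois group of a pseudo $p$-adically closed field*, J. reine angew. Math. **383** (1988), 147–206.

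[HaJ3] D. Haran and M. Jarden, *Relatively projective groups as absolute Galois groups*, manuscript, Tel Aviv, 2004.

[HaZ] D. Haran and P. A. Zalesskii, *Relatively projective pro-$p$ groups*, Israel J. Math. **257** (2023), 313–352.

[HJP] D. Haran, M. Jarden, and F. Pop, *Projective group structures as absolute Galois structures with block approximation*, Mem. Amer. Math. Soc. **189** (2007), no. 884. Numbering follows arXiv:math/0209414.

[HoK] D. M. Hoffmann and P. Kowalski, *Existentially closed fields with finite group actions*, arXiv:1604.03581.

[Koe] J. Koenigsmann, *Relatively projective groups as absolute Galois groups*, Israel J. Math. **127** (2002), 93–129. Numbering follows arXiv:math/0007211.

[Kol] J. Kollár, *Algebraic varieties over PAC fields*, Israel J. Math. **161** (2007), 89–101.

[Lop] L. C. Lopes, *Embeddings of relatively projective profinite groups*, arXiv:2612.40765.

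[Mac] S. Mac Lane, *The universality of formal power series fields*, Bull. Amer. Math. Soc. **45** (1939), 888–890.

[Pop] F. Pop, *Classically projective groups and pseudo classically closed fields*, preprint, Heidelberg, 1990; in *Valuation Theory and its Applications II*, Fields Inst. Commun. **33**, 2003.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. **224**, Springer, 1971.

[Sjö] N. Sjögren, *The model theory of fields with a group action*, research report, Stockholm University, 2005.

[Wat] W. C. Waterhouse, *Profinite groups are Galois groups*, Proc. Amer. Math. Soc. **42** (1974), 639–640.
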